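\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theoi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\Os}{\hat{\mathcal O}_{\sigma}}
\newcommand{\Ot}{\hat{\mathcal O}_{T}}
\newcommand{\m}{\mathfrak m}
\newcommand{\jo}{\mathfrak j}
\newcommand{\gu}{\mathfrak g}
\newcommand{\hu}{\mathfrak h}
\newcommand{\tu}{\mathfrak t}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[The VMHS on the deformations of a $\C$-VHS]{The Variation of Mixed Hodge Structure on the deformations of a Complex Variation of Hodge Structure: a proof by rescaling}
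\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $\Gamma$ is the fundamental group of a compact connected K\"ahler manifold $X$ at a base point $x$. Suppose that $\rho:\Gamma\to GL_N(\C)$ is the monodromy of a polarized complex variation of Hodge structure ($\C$-VHS) $\V_\rho$ of weight zero. Write $R_\rho$ for the formal germ of the scheme $\mathrm{Hom}(\Gamma,GL_N)$ at $\rho$, and $\hat\Omega_\rho\subset R_\rho$ for the germ of the conjugacy class of $\rho$. Write $T=Spf(\Ot)$ for the formal germ at $0$ of the cone $[\eta,\eta]=0$ in $H^1(X,\End(\V_\rho))$.

Goldman and Millson \cite{GM} proved that $R_\rho\simeq\hat\Omega_\rho\times T$. Eyssidieux and Simpson \cite{ES} singled out a preferred isomorphism $GM^c$, which we recall in section \ref{s:pref}. The slice $\{\rho\}\times T$ then carries representations $\rho_n:\Gamma\to GL_N(\Ot/\m^n)$, where $\m$ is the maximal ideal. Call $\V_n$ the corresponding local systems. The main theorem of \cite{ES} is the following.

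\begin{theoi}\label{gln}
For every $n\ge1$, the local system $\V_n$ underlies a graded polarizable complex variation of mixed Hodge structure ($\C$-VMHS) with weight filtration $W_{-k}=\m^k\V_n$.
\end{theoi}

We give a short proof, completed in section \ref{s:vmhs}. It runs as follows. Write the connection of $\V_n$ as $D+\omega$, where $D=D'+D''$ is the undeformed connection. A gauge transformation arranges that $D'\omega=0$. Flatness then reads $D''\omega+\frac12[\omega,\omega]=0$, and both equations survive when forms of Hodge type $(p,q)$ are multiplied by $2^p$. By versality, the rescaled family is induced from the original one. So the rescaling lifts to an automorphism of the bundle, and the generalized eigenbundles of any such lift define a Hodge filtration. Exchanging $D'$ and $D''$ gives the anti-Hodge filtration.

The same argument proves the general form of the theorem, also due to \cite{ES}.

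\begin{theoi}\label{gengp}
Consider a complex reductive group $G$ and a semisimple representation $\sigma:\Gamma\to G(\C)$ whose Higgs bundle is fixed by $\C^*$. Define $R_\sigma=Spf(\Os)$, $\hat\Omega_\sigma$ and $T$ as above, with $G$ and $\ad_\sigma$ in place of $GL_N$ and $\End(\V_\rho)$. Let $\jo\subset\Os$ be the ideal of $\hat\Omega_\sigma$.
\begin{enumerate}
\item There is a preferred isomorphism $GM^c:R_\sigma\to\hat\Omega_\sigma\times T$.
\item Each $\Os/\m^n$ has a canonical and functorial complex mixed Hodge structure ($\C$-MHS), in which $W_{-k}$ is the image of $\jo^k$.
\item Let $\sigma_n:\Gamma\to G(\Ot/\m^n)$ be the representation given by $GM^c$, and let $\alpha$ be a rational representation of $G$. The local system of $\alpha\circ\sigma_n$, filtered by the powers of $\m$, underlies a graded polarizable $\C$-VMHS. The same holds for the universal deformation over $\Os/\m^n$, filtered by the powers of $\jo$.
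\end{enumerate}
\end{theoi}

The original proof constructs two Maurer--Cartan series order by order and compares them by their universality. That universality comes from formality, from the invariance of deformation functors under quasi-isomorphisms, and from Kuranishi theory. For the local ring, \cite{ES} develops a filtered version of this machinery, together with a criterion for mixed Hodge structures on quadratic cones. Kasuya \cite{Ka} builds similar variations from $1$-minimal models, and Hain \cite{Ha} had built related ones from iterated integrals. Lef\`evre \cite{Le1,Le2} obtains a MHS on the local ring from mixed Hodge diagrams of $L_\infty$ algebras. Bakker, Brunebarbe and Tsimerman \cite{BBT} obtain both the MHS and the VMHS from obstruction theory and mixed Hodge modules. The last two approaches also treat non-compact varieties, which ours does not.

Here all these tools are replaced by one gauge lemma (Lemma \ref{gauge}) and one argument of linear algebra (Proposition \ref{key}). The only analysis used for Theorem \ref{gln} is the $D'D''$-lemma. The Goldman--Millson theorem serves only to define the slice, and we include its proof so that the text is self-contained.

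Several of the ideas have earlier sources. The subcomplexes $\ker D'$ and $\ker D''$, one for each filtration, are those of \cite{ES}. The rescaling is a form of the $\C^*$-action on Higgs bundles \cite{Si}, and its action on the local ring appears in \cite{ES} in the verification of a strictness condition. Lifting a single automorphism to a hull and taking its Jordan decomposition is what Pridham \cite[\S2.3]{Pr} does with Frobenius for $\ell$-adic representations, in the spirit of \cite[\S5]{De1}. Our contribution is to lift the rescaling in this way to the deformed bundle, and to take the result as the definition of the Hodge filtration.

\section{Conventions from Hodge Theory}

\subsection{$\C$-MHS and $\C$-VMHS}

A Hodge structure of weight $w$ is a vector space $M=\bigoplus_{p+q=w}M^{p,q}$. Its filtrations are $F^p=\bigoplus_{a\ge p}M^{a,w-a}$ and $\bar G^q=\bigoplus_{b\ge q}M^{w-b,b}$. A $\C$-MHS is a finite dimensional space with finite filtrations $W,F,\bar G$ such that $F$ and $\bar G$ induce a Hodge structure of weight $w$ on each $Gr^W_w$.

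A decreasing filtration $F$ of a flat bundle $(V,\nabla)$ by smooth subbundles is \emph{transversal} if $\nabla^{0,1}$ preserves each $F^p$ and $\nabla^{1,0}$ sends $F^p$ to $F^{p-1}$. It is \emph{anti-transversal} if this holds with $\nabla^{1,0}$ and $\nabla^{0,1}$ exchanged. A graded polarizable $\C$-VMHS is a flat bundle with a flat filtration $W$, a transversal filtration $F$ and an anti-transversal filtration $\bar G$, such that each $Gr^W_w$ is a polarizable $\C$-VHS of weight $w$.

On any bigraded space we define the \emph{rescalings}
$$\tau'=2^p,\qquad \tau''=2^q\qquad\text{on the part of type }(p,q).$$
A subspace of a Hodge structure which is stable under $\tau'$, or under $\tau''$, is a Hodge substructure.

For use in section \ref{s:gen} only, we allow the types $p,q$, and hence the indices of $F$ and $\bar G$, to be rational. Weights remain integers. A polarizable $\C$-VHS with rational types means a direct sum of ordinary ones, the types of each summand being shifted by some $(a,-a)$ with $a\in\Q$. Sections 1--3 can be read with either convention. In both, the tensor product of a polarizable $\C$-VHS with a constant Hodge structure is polarizable, because the latter is a sum of lines.

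\subsection{The de Rham complex}

Fix a reductive group $G$ with Lie algebra $\gu$, a representation $\sigma:\Gamma\to G(\C)$ and a rational representation $\alpha$ of $G$. Let $\V$ be the local system of $\alpha\circ\sigma$, and $V$ its smooth bundle. Until section \ref{s:gen} we assume:
\begin{itemize}
\item[(H)] $\ad_\sigma$ and $\V$ are polarized $\C$-VHS of weight zero, and both the bracket of $\ad_\sigma$ and its action on $\V$ respect types.
\end{itemize}
This holds in the situation of Theorem \ref{gln}, where $\sigma=\rho$ and $\ad_\sigma=\End(\V_\rho)$.

Let $E^\bullet$ and $E^\bullet(V)$ be the smooth forms with values in $\ad_\sigma$ and in $V$. An $(i,j)$-form with values of type $(p,q)$ is given the type $(p+i,q+j)$. The flat connection splits as $D=D'+D''$, with $D'$ of type $(1,0)$ and $D''$ of type $(0,1)$. These two operators have square zero and anticommute. By (H), they are derivations of the bracket and of the action, while $\tau'$ and $\tau''$ preserve the bracket and the action. Clearly
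\begin{equation}\label{comm}
\tau'D'=2D'\tau',\qquad \tau'D''=D''\tau',
\end{equation}
and symmetrically for $\tau''$.

The letter $\delta$ will stand for any one of $D'$, $D''$ and $D^c=i(D''-D')$. The $D'D''$-lemma (\cite[Lemma 2.1]{Si}, see also \cite{Zu}) states that in $E^\bullet$
\begin{equation}\label{ddbar}
\ker D\cap\ker\delta\cap(\im D+\im\delta)=\im\delta D.
\end{equation}
The right side vanishes in degree one. Hence
\begin{equation}\label{deg0}
u\in E^0,\quad \delta Du=0\quad\Longrightarrow\quad Du=\delta u=0.
\end{equation}
In particular, flat sections are killed by $D'$ and $D''$, so their homogeneous components are flat. Their values at $x$ therefore form a graded subalgebra $\hu\subset\gu$. The orthogonal $\tu$ of $\hu$ for the polarization is a graded complement to $\hu$.

Put $\HH=E^1\cap\ker D'\cap\ker D''$. If $\delta\omega=0$ for a $1$-form $\omega$, then \eqref{ddbar} gives $D\omega=D\delta u$ for some $u$. The same holds with $D$ and $\delta$ exchanged. Thus
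\begin{equation}\label{deg1}
E^1\cap\ker\delta=\HH\oplus\delta E^0,\qquad E^1\cap\ker D=\HH\oplus DE^0 .
\end{equation}
So $\HH=H^1(X,\ad_\sigma)$, and this is a Hodge structure of weight one.

\section{Goldman--Millson theory in a closed gauge}

\subsection{Deformations and flat connections}

Let $(A,\m)$ be an Artin local $\C$-algebra. Then $R_\sigma(A)$ is the set of representations $\Gamma\to G(A)$ which reduce to $\sigma$. Operators on forms are extended $A$-linearly. A \emph{Maurer--Cartan form} is an element $\omega\in E^1\otimes\m$ with $D\omega+\frac12[\omega,\omega]=0$. The flat connection $D+\omega$ has a holonomy $\hol(\omega)\in R_\sigma(A)$.

An element $s\in E^0\otimes\m$ acts by $D+e^s\cdot\omega=e^s(D+\omega)e^{-s}$, that is,
$$e^s\cdot\omega=e^{\ad\, s}\omega-\sum_{j\ge0}\frac{(\ad\, s)^j}{(j+1)!}\,Ds .$$
This formula shows that
\begin{equation}\label{lin}
e^{s+u}\cdot\omega\equiv e^s\cdot\omega-Du \pmod{\m^{k+1}}\qquad\text{for }u\in E^0\otimes\m^k,\ k\ge1 .
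\end{equation}

We use the usual correspondence between representations and flat connections, valid on any connected manifold, in the following form \cite[\S6]{GM}.
\begin{itemize}
\item[(F1)] Every element of $R_\sigma(A)$ is the holonomy of a Maurer--Cartan form.
\item[(F2)] For Maurer--Cartan forms $\omega_1,\omega_2$, the map $s\mapsto e^{s(x)}$ is a bijection from the solutions of $e^s\cdot\omega_1=\omega_2$ to the elements $g\in\exp(\gu\otimes\m)$ with $g\,\hol(\omega_1)g^{-1}=\hol(\omega_2)$.
\end{itemize}

\subsection{The gauge lemma}

Denote by $Z^\delta(A)$ the set of $\delta$-closed Maurer--Cartan forms. We write $Z'$, $Z''$, $Z^c$ for the three choices of $\delta$.

\begin{lem}\label{gauge}
\emph{(a)} Every Maurer--Cartan form is gauge equivalent to one in $Z^\delta(A)$.

\emph{(b)} If $\omega\in Z^\delta(A)$, then $e^s\cdot\omega\in Z^\delta(A)$ if and only if $Ds=0$.
\end{lem}

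\begin{proof}
(a) Suppose that $\delta\omega\equiv0$ modulo $\m^k$, as is the case for $k=1$. The Maurer--Cartan equation gives $D\delta\omega=[\delta\omega,\omega]\equiv0$ modulo $\m^{k+1}$. So the image of $\delta\omega$ in $E^2\otimes\m^k/\m^{k+1}$ is $\delta$-exact and $D$-closed. By \eqref{ddbar} it is the image of $\delta Du$ for some $u\in E^0\otimes\m^k$. By \eqref{lin}, $\delta(e^u\cdot\omega)\equiv0$ modulo $\m^{k+1}$. Repeat until $\m^k=0$.

(b) If $Ds=0$, then $\delta s=0$, so $e^s\cdot\omega=e^{\ad\,s}\omega$ is $\delta$-closed. Conversely, let $e^s\cdot\omega$ be $\delta$-closed. Suppose that $s=s_0+u$ with $Ds_0=0$ and $u\in E^0\otimes\m^k$, as is the case for $k=1$. Since $e^{s_0}\cdot\omega$ is $\delta$-closed too, \eqref{lin} gives $\delta Du\equiv0$ modulo $\m^{k+1}$. By \eqref{deg0}, $u$ is flat modulo $\m^{k+1}$, so the same decomposition exists for $k+1$.
\end{proof}

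\begin{coro}\label{chart}
The map
$$(\tu\otimes\m)\times Z^\delta(A)\longrightarrow R_\sigma(A),\qquad(r,\omega)\longmapsto e^{-r}\hol(\omega)e^r$$
is a bijection, natural in $A$. The subset $\hat\Omega_\sigma(A)$ is given by $\omega=0$.
\end{coro}

\begin{proof}
By (F1), (F2) and (a), every deformation is $g^{-1}\hol(\omega)g$ with $\omega\in Z^\delta(A)$ and $g\in\exp(\gu\otimes\m)$. By (F2) and (b), the pair $(\omega,g)$ is determined exactly up to $(e^s\cdot\omega,e^{s(x)}g)$ with $s$ flat. There is a unique flat $s$ for which $e^{s(x)}g\in\exp(\tu\otimes\m)$, because $\gu=\hu\oplus\tu$. Finally, the orbit map is smooth, so $\hat\Omega_\sigma(A)$ consists of the conjugates $g^{-1}\sigma g$; and $e^s\cdot0=0$ for flat $s$.
\end{proof}

\subsection{The preferred isomorphism}\label{s:pref}

The points of the cone are
$$T(A)=\{\eta\in\HH\otimes\m\ :\ [\eta,\eta]\text{ is $D$-exact}\}.$$
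By \eqref{ddbar}, it is equivalent to require that $[\eta,\eta]$ be $\delta$-exact.

\begin{prop}[Goldman--Millson]\label{cone}
The projection onto $\HH$ given by \eqref{deg1} induces a bijection $Z^\delta(A)\to T(A)$.
\end{prop}

\begin{proof}
Let $\omega=\eta+\delta u$ with $\eta\in\HH\otimes\m$ and $u\in E^0\otimes\m$. Its curvature $\Theta=D\omega+\frac12[\omega,\omega]$ differs from $\frac12[\eta,\eta]$ by a $\delta$-exact form. So $\Theta=0$ implies $\eta\in T(A)$.

Conversely, if $\eta\in T(A)$, then $\Theta$ is $\delta$-exact for every $u$. Suppose that $\Theta\equiv0$ modulo $\m^k$. The Bianchi identity gives $D\Theta=[\Theta,\omega]\equiv0$ modulo $\m^{k+1}$. Adding to $\omega$ a form $\delta v$, with $v\in E^0\otimes\m^k$, changes $\Theta$ by $D\delta v$ modulo $\m^{k+1}$. By \eqref{ddbar} some such $\delta v$ kills $\Theta$ modulo $\m^{k+1}$, and by \eqref{deg0} it is unique modulo $\m^{k+1}$. Induction on $k$ gives exactly one Maurer--Cartan form above $\eta$.
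\end{proof}

With $\delta=D^c$, Corollary \ref{chart} and Proposition \ref{cone} give an isomorphism
$$GM^c:R_\sigma\longrightarrow\hat\Omega_\sigma\times T .$$
It is the preferred isomorphism of \cite{ES}, which is defined by the same two choices: the subcomplex $\ker D^c$ and the transversal $\tu$.

Take $A=\Ot/\m^n$ with $n\ge2$. Then $\sigma_n=\hol(\omega^c)$, where $\omega^c\in Z^c(A)$ lies above the tautological point of $T(A)$. Since $T(A)$ is the set of algebra endomorphisms of $A$, the slice has the two defining properties of a miniversal family:
\begin{itemize}
\item[(V1)] Every element of $R_\sigma(A)$ is conjugate under $\exp(\gu\otimes\m)$ to $\varphi(\sigma_n)$, for some algebra endomorphism $\varphi$ of $A$.
\item[(V2)] We have $\m/\m^2=(\HH)^*$, and the class of $\omega^c$ modulo $\m^2$ is the identity tensor $\iota\in\HH\otimes(\HH)^*$.
\end{itemize}
Nothing else about $\sigma_n$ will be used.

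\section{Mixed Hodge structures from the rescaling}

An element of $Z'(A)$ is a solution of $D'\omega=0$ and $D''\omega+\frac12[\omega,\omega]=0$. By \eqref{comm}, \emph{$\tau'$ permutes $Z'(A)$}. In the same way $\tau''$ permutes $Z''(A)$. Here, and on all spaces of forms tensored with $A$, the rescalings act on the forms only.

\subsection{The filtration by eigenbundles}

\begin{prop}\label{key}
Let $J\subset\m$ be an ideal of $A$, and let each $J^k/J^{k+1}$, $k\ge0$, be given a Hodge structure of weight $-k$. Let $\omega\in Z'(A)$ satisfy
$$\tau'^{-1}\omega=e^s\cdot\varphi(\omega),$$
where $s\in E^0\otimes J$, and $\varphi$ is an automorphism of $A$ which preserves $J$ and induces $\tau'$ on each $J^k/J^{k+1}$. Then $(V\otimes A,D+\omega)$ has a transversal filtration $F$ which induces the Hodge filtration of the tensor product on each $V\otimes J^k/J^{k+1}$.

The same holds with $Z''$, $\tau''$ and an anti-transversal filtration $\bar G$.
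\end{prop}

\begin{proof}
Both $\varphi(\omega)$ and $\tau'^{-1}\omega$ are $D'$-closed. By Lemma \ref{gauge}(b), $s$ is flat, so $e^s$ commutes with $D'$ and $D''$. Consider the operator $\Phi=\tau'\circ e^s\circ\varphi$ on $E^\bullet(V)\otimes A$. It conjugates the action of $\omega$ into that of $\tau'(e^{\ad\,s}\varphi(\omega))=\omega$. With \eqref{comm}, this gives
\begin{equation}\label{Phi}
\Phi\,(D''+\omega)=(D''+\omega)\,\Phi,\qquad \Phi\,D'=2D'\,\Phi .
\end{equation}

In degree zero, $\Phi$ is an automorphism of the smooth bundle $V\otimes A$. It preserves each $V\otimes J^k$, and it induces on $V\otimes J^k/J^{k+1}$ the rescaling $\tau'$ of the tensor product. So its characteristic polynomial is constant on $X$, with roots of the form $2^p$. Let $U^p$ be the generalized eigenbundle for $2^p$, and put
$$F^p=\bigoplus_{a\ge p}U^a .$$
Taking generalized eigenspaces is exact, so $F$ induces the required filtration on the graded pieces.

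On $(i,j)$-forms, $\Phi$ acts as $2^i$ times this bundle automorphism. Its generalized eigenspace for $2^p$ in degree one is therefore $E^{1,0}(U^{p-1})\oplus E^{0,1}(U^p)$, where the superscripts on $E$ are the ordinary bidegrees of forms. For a section $v$ of $U^p$, \eqref{Phi} now gives
$$(D''+\omega)v\in E^{1,0}(U^{p-1})\oplus E^{0,1}(U^p),\qquad D'v\in E^{1,0}(U^{p})\oplus E^{0,1}(U^{p+1}).$$
Adding the two shows that $F$ is transversal. For $\bar G$, exchange the two indices throughout.
\end{proof}

\subsection{The $\C$-VMHS on the slice}\label{s:vmhs}

\begin{prop}\label{slice}
The local system of $\alpha\circ\sigma_n$, filtered by the powers of $\m$, underlies a graded polarizable $\C$-VMHS.
\end{prop}

\begin{proof}
We may assume $n\ge2$. Let $A=\Ot/\m^n$. By Lemma \ref{gauge}(a), $\omega^c$ is gauge equivalent to some $\omega\in Z'(A)$. Modulo $\m^2$ this form is killed by $D$ and $D'$, so $\omega\equiv\iota$ by (V2).

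The rescaled form $\tau'^{-1}\omega$ is again a Maurer--Cartan form. By (V1) and (F2), there are an endomorphism $\varphi$ of $A$ and an element $s\in E^0\otimes\m$ with
$$\tau'^{-1}\omega=e^s\cdot\varphi(\omega).$$
Modulo $\m^2$, and in cohomology, this reads $(\tau'^{-1}\otimes1)\iota=(1\otimes\varphi)\iota$. As $\iota$ has type $(0,0)$, the map $\varphi$ acts as $\tau'$ on $\m/\m^2=(\HH)^*$. Hence $\varphi$ is an automorphism, and the surjection $S^k(\HH)^*\to\m^k/\m^{k+1}$ intertwines $\tau'$ with $\varphi$. So $\m^k/\m^{k+1}$ is a quotient Hodge structure of $S^k(\HH)^*$, of weight $-k$, on which $\varphi$ acts as $\tau'$.

Proposition \ref{key}, with $J=\m$, yields a transversal filtration $F$ for $D+\omega$. The same argument with $D''$ yields an anti-transversal filtration $\bar G$ for another form gauge equivalent to $\omega^c$. Transport both to $(V\otimes A,D+\omega^c)$. Gauge transformations induce the identity on $Gr^W_{-k}=V\otimes\m^k/\m^{k+1}$, and the connection there is $D\otimes1$. Thus $F$ and $\bar G$ make $Gr^W_{-k}$ into the polarizable $\C$-VHS $\V\otimes\m^k/\m^{k+1}$, of weight $-k$.
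\end{proof}

Theorem \ref{gln} is the case $G=GL_N$, $\alpha=\mathrm{id}$.

\subsection{The $\C$-MHS on $\Os$}

On the representation space the lift of the rescaling is canonical. In the coordinates of Corollary \ref{chart} for $\delta=D'$, the map $(r,\omega)\mapsto(\tau'^{-1}r,\tau'^{-1}\omega)$ is an automorphism of the functor $R_\sigma$. It comes from an automorphism $\varphi'$ of $\Os$. Using $D''$ and $\tau''$ we get an automorphism $\varphi''$.

Now let $A=\Os/\m^n$, and let $J\subset A$ be the image of $\jo$. Let $(r',\omega')$ and $(r'',\omega'')$ be the coordinates of the universal deformation over $A$, for $\delta=D'$ and $\delta=D''$. By definition,
\begin{equation}\label{fix}
\varphi'(r',\omega')=\tau'^{-1}(r',\omega'),\qquad \varphi''(r'',\omega'')=\tau''^{-1}(r'',\omega'').
\end{equation}

\begin{lem}\label{pure}
The automorphisms $\varphi'$ and $\varphi''$ preserve $J$. Each $J^k/J^{k+1}$ has a Hodge structure of weight $-k$ on which they act as $\tau'$ and $\tau''$.
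\end{lem}

\begin{proof}
By Corollary \ref{chart}, the ideal $J$ is generated by the coefficients of $\omega'$, and also by those of $\omega''$. So it is preserved, by \eqref{fix}. The same corollary shows that the algebra $A/J$ is generated by the coefficients of $r'$.

Modulo $J^2$ the bracket $[\omega',\omega']$ vanishes, so $\omega'$ reduces to an element of $\HH\otimes J/J^2$. In particular it reduces to an element of $Z''(A/J^2)$. By the uniqueness in Corollary \ref{chart},
$$(r',\omega')\equiv(r'',\omega'')\pmod{J^2}.$$
Taking coefficients of this common pair gives maps $\tu^*\to A/J$ and $(\HH)^*\to J/J^2$, and then surjections
$$S^\bullet\tu^*\otimes S^k(\HH)^*\longrightarrow J^k/J^{k+1}.$$
By \eqref{fix}, they intertwine $\tau'$ with $\varphi'$ and $\tau''$ with $\varphi''$. The source has weight $-k$, and the lemma follows.
\end{proof}

Put $W_{-k}A=J^k$. Let $F^pA$ be the sum of the generalized eigenspaces of $\varphi'$ for the eigenvalues $2^a$ with $a\ge p$. Define $\bar G^qA$ in the same way from $\varphi''$.

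\begin{prop}\label{ring}
These filtrations make $\Os/\m^n$ a $\C$-MHS, compatibly with multiplication and with change of $n$. It depends only on $(X,x,G,\sigma)$ and on the Hodge decomposition of $\ad_\sigma$.

It is functorial in the following sense. Let $f:(X_1,x_1)\to(X,x)$ be a holomorphic map of compact connected K\"ahler manifolds, let $\beta:G\to G_1$ be a homomorphism, and put $\sigma_1=\beta\circ\sigma\circ f_*$. Suppose that $\ad_{\sigma_1}$ satisfies \emph{(H)} and that $f^*\ad_\sigma\to\ad_{\sigma_1}$ respects types. Then $\hat{\mathcal O}_{\sigma_1}/\m^n\to\Os/\m^n$ is a morphism of $\C$-MHS.
\end{prop}

\begin{proof}
We have a $\C$-MHS by Lemma \ref{pure} and the exactness of generalized eigenspaces. The two compatibilities hold because $\varphi'$ and $\varphi''$ are algebra automorphisms of $\Os$.

Since $\tau'$ respects brackets and flat sections, the automorphism of $R_\sigma$ which defines $\varphi'$ is also given by
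$$e^{-r}\hol(\omega)e^r\longmapsto e^{-\tau'^{-1}r}\,\hol(\tau'^{-1}\omega)\,e^{\tau'^{-1}r}$$
for $\omega\in Z'$ and \emph{every} $r\in\gu\otimes\m$. To see this, write $e^r=e^{s(x)}e^{r_0}$ with $s$ flat and $r_0\in\tu\otimes\m$. This formula involves neither $\tu$ nor any metric, and each of its ingredients commutes with $f^*$ and $\beta$. So $\hat{\mathcal O}_{\sigma_1}\to\Os$ commutes with $\varphi'$, and likewise with $\varphi''$. It respects $W$ because $R_\sigma\to R_{\sigma_1}$ maps the orbit into the orbit.
\end{proof}

\subsection{The $\C$-VMHS on the universal deformation}

\begin{prop}\label{univ}
The local system attached to $\alpha$ and to the universal deformation over $A=\Os/\m^n$, filtered by the powers of $J$, underlies a graded polarizable $\C$-VMHS. The action of $A$ is compatible with the three filtrations.
\end{prop}

\begin{proof}
By \eqref{fix} and Lemma \ref{pure}, Proposition \ref{key} applies with $s=0$. It gives a filtration $F$ for $D+\omega'$ and a filtration $\bar G$ for $D+\omega''$. By (F2), there is a unique $u$ with $e^u\cdot\omega'=\omega''$ and $e^{u(x)}=e^{r''}e^{-r'}$. Modulo $J$ we have $\omega'=\omega''=0$ and $r'=r''$, so uniqueness over $A/J$ gives $u\in E^0\otimes J$.

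Hence $e^u$ induces the identity on $Gr^W_{-k}=V\otimes J^k/J^{k+1}$, where the connection is $D\otimes 1$. So $F$ and $e^{-u}\bar G$ make $Gr^W_{-k}$ into the polarizable $\C$-VHS $\V\otimes J^k/J^{k+1}$. The last assertion holds because the operators $\Phi$ defining $F$ and $\bar G$ are semilinear over $\varphi'$ and $\varphi''$, while $e^u$ is $A$-linear.
\end{proof}

\section{Proof of Theorem \ref{gengp}}\label{s:gen}

It remains to deduce (H) from the hypothesis on the Higgs bundle. Write $\V_\alpha$ for the local system of $\alpha\circ\sigma$. We use two standard facts from nonabelian Hodge theory.

First, a harmonic reduction of the flat $G$-bundle \cite{Co} provides $\ad_\sigma$-valued forms $\theta$ and $\bar\theta$. For every $\alpha$, the forms $d\alpha(\theta)$ and $d\alpha(\bar\theta)$ are the Higgs field of $\V_\alpha$ and its adjoint, and these do not depend on the harmonic metric \cite[\S1]{Si}.

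Second, a semisimple local system whose Higgs bundle is fixed by $\C^*$ is a direct sum of irreducible local systems, each underlying a polarizable $\C$-VHS (\cite[Corollary 4.2]{Si}, \cite[Proposition 1.13]{De2}). The Higgs field and its adjoint are then the components of $D$ which respectively lower and raise $p$ by one. This applies to every $\V_\alpha$.

\begin{lem}\label{types}
Each $\V_\alpha$ has a canonical structure of polarizable $\C$-VHS of weight zero with rational types. These structures satisfy \emph{(H)} and are respected by $G$-equivariant maps.
\end{lem}

\begin{proof}
A semisimple local system $\mathbb L$ is uniquely the direct sum of a constant system and a system $\mathbb L^\circ$ with no nonzero flat section. Morphisms respect this decomposition.

Write $\V_\alpha$ as a sum of irreducible $\C$-VHS of weight zero, and let $Y_\alpha$ be the smooth endomorphism equal to $p$ in type $(p,-p)$. Shift the types of each summand by a rational number, so that $Y_\alpha$ has trace zero on it. By Schur's lemma, $Y_\alpha$ is then a section of $\End(\V_\alpha)^\circ$. Commuting $Y_\alpha$ with $D$ gives
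$$DY_\alpha=d\alpha(\theta-\bar\theta).$$

Apply to this equation, for one faithful $\alpha$, a $G$-equivariant retraction of $d\alpha$. We obtain a smooth section $Y$ of $\ad_\sigma^\circ$ with $DY=\theta-\bar\theta$, and there is only one such section. For arbitrary $\alpha$, the difference $d\alpha(Y)-Y_\alpha$ is a flat section of $\End(\V_\alpha)^\circ$, so it vanishes. Thus all the Hodge decompositions are eigenspace decompositions of the single canonical section $Y$, and the compatibilities follow.
\end{proof}

Section \ref{s:pref} now gives part (1) of Theorem \ref{gengp}. Propositions \ref{slice}, \ref{ring} and \ref{univ} give parts (2) and (3), with rational types.

To return to integer types, keep $F^p$ for integers $p$, and for integers $q$ replace $\bar G^q$ by $\sum_{b>q-1}\bar G^b$. Transversality and anti-transversality are preserved, and so are morphisms. On $Gr^W_w$ the type $(a,b)$ becomes $(\lfloor a\rfloor,\lceil b\rceil)$, which still has weight $w$. So each graded piece becomes an ordinary Hodge structure, or an ordinary polarizable $\C$-VHS. The proof of Theorem \ref{gengp} is complete. \qed

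\begin{rem}
Whenever $\ad_\sigma$ is given integer types satisfying (H), Proposition \ref{ring} needs no rounding and gives an algebra in the category of ordinary $\C$-MHS. In general we claim compatibility with multiplication only before rounding.

Fractional types do occur. On a curve of genus at least two, take $\sigma:\Gamma\to SL_2\times SL_2\subset Sp_4$ with uniformizing first component and irreducible unitary second component. Then $p=\pm\frac12$ on the summand $\C^2\otimes\C^2$ of $\ad_\sigma$.
\end{rem}

\end{document}
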